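\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\title{Which Penalties Make Forming Your Own Opinion Cheap?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an opinion formation game, people pay a penalty for disagreeing with their neighbors and with their own beliefs. Banihashem, Hajiaghayi, JafariRaviz, Mittal, and Montaseri (2025) proved that every nonconstant, nonnegative, convex, differentiable penalty $h$ has worst-case price of anarchy $W(h)\ge\frac{2}{e\ln 2}$.

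We remove convexity and differentiability from this theorem, and we replace its constant by the optimal bound for each order of growth. Let $\zeta(\alpha)$ be the worst-case price of anarchy of $|x|^\alpha$, which decreases from $2$ to $\frac{2}{e\ln2}$. We show that a lower semicontinuous penalty that tends to infinity along some ray has $W(h)\ge\zeta(\alpha)$ as soon as it grows, or vanishes, with order at most $\alpha$ in a single direction. The reason is structural: $W(h)\le\zeta(\alpha)$ forces $h^{1/\alpha}$ to be convex up to an explicit factor. We also prove that, for differentiable penalties in this class, the local smoothness upper bound equals $W(h)$ in every dimension, with or without convexity. Finally, we consider scalar games with even convex penalties whose argument cannot be rescaled. There the bounds for finite orders of growth persist, but the optimal universal constant is $\frac{3}{2\sqrt2}$, which is strictly smaller than $\frac{2}{e\ln2}$.
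\end{abstract}

\section{Introduction}

A person who voices an opinion usually compromises between what she believes and what her friends say. She weighs her own discomfort at a disagreement, but not her friend's, so the resulting compromises need not be the best ones for the network. The price of anarchy (PoA) measures this loss: it is the ratio of the total cost at the worst equilibrium to the least possible total cost. Its value depends on how discomfort increases with disagreement. Earlier work computes it for particular penalties and gives one lower bound common to all smooth convex ones. We ask what a penalty must look like if its price of anarchy is small on every network.

We first recall the models and the results that lead to this question.

\paragraph{The FJ model.}
Friedkin and Johnsen \cite{FJ} added fixed internal opinions $s_i$ to DeGroot's averaging process \cite{DG}. Their update is a best response for the cost $r_i(z_i-s_i)^2+\sum_j w_{ij}(z_i-z_j)^2$, where $z_i$ is the opinion expressed by person $i$. Bindel, Kleinberg, and Oren \cite{BKO} proved the tight bound $\frac98$ on the PoA of undirected networks. Directed networks admit no such bound in general; see \cite{BKO,CCL} for classes that do.

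\paragraph{The scalar general-cost model.}
Bhawalkar, Gollapudi, and Munagala \cite{BGM} replaced the squares by even convex functions. They bounded the PoA by the local smoothness method of Roughgarden and Schoppmann \cite{RS}, and matched the bound with a three-person network in which both the value and the argument of the penalty are rescaled. For $|x|^\alpha$ with $1<\alpha<\infty$ they obtained the value
\begin{align}\label{eq:zeta}
\zeta(\alpha)=\frac{(\alpha-1)^{\alpha-1}}{\alpha^\alpha}\cdot
\frac{\left(2^{\alpha/(\alpha-1)}-1\right)^\alpha}{2^{\alpha/(\alpha-1)}-2}.
\end{align}

\paragraph{The multidimensional heterogeneous model.}
The closest work is that of Banihashem et al.\ \cite{BHJMM}, in which opinions are vectors compared through linear maps. They extend the local smoothness bound to this model. They show that it is tight for convex differentiable functions of one variable, and for certain functions of several variables, such as powers of differentiable norms and exponentials of convex functions. Their Theorem 3 is the lower bound $\frac{2}{e\ln2}$ for all nonconstant, nonnegative, convex, differentiable penalties. We know of no later improvement of it.

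\section{Our Contributions}

\subsection{The Model}

We work in the model of \cite{BHJMM}. Fix $h:\R^m\to[0,\infty)$. In a \emph{symmetric game with penalty $h$}, each of finitely many persons chooses $z_i\in\R^{m_i}$ and pays
\begin{align*}
c_i(z)=r_i\,h(R_iz_i-s_i)+\sum_{j\ne i}w_{ij}\,h(A_{ij}z_i+B_{ij}z_j).
\end{align*}
Here $r_i\ge0$, $w_{ij}=w_{ji}\ge0$, $s_i\in\R^m$, and $R_i,A_{ij},B_{ij}$ are linear maps with $A_{ij}=B_{ji}$. The social cost is $SC=\sum_ic_i$. A profile $x$ is a Nash equilibrium if each $x_i$ is a \emph{global} minimizer of $c_i$ when the other opinions are fixed. The \emph{worst-case PoA} $W(h)$ is the least $\gamma\ge1$ such that $SC(x)\le\gamma\,SC(y)$ for every such game, every equilibrium $x$, and every profile $y$. It is $\infty$ if there is no such $\gamma$.

\begin{definition}[Admissibility]
A function $h:\R^m\to[0,\infty)$ is \emph{admissible} if it is lower semicontinuous and $\lim_{t\to+\infty}h(tv)=\infty$ for some $v\in\R^m$.
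\end{definition}

Every nonconstant convex $h:\R^m\to[0,\infty)$ is admissible. Since admissible functions need not have derivatives, we extend the notion of suitability from \cite{BHJMM}. Call $d$ a \emph{lower slope} of $f:\R\to\R$ at $t_0$ if $f(t_0+t)\ge f(t_0)+dt+o(|t|)$ as $t\to0$.

\begin{definition}[Suitability]
For $\lambda,\kappa>0$, the function $h$ is \emph{$(\lambda,\kappa)$-suitable} if
\begin{align}\label{eq:suit}
\frac dp\le\lambda h(b)-\kappa h(a)
\end{align}
for $p=1,2$, all $a,b\in\R^m$, and every lower slope $d$ of $t\mapsto h(a+t(b-a))$ at $0$.
\end{definition}

For differentiable $h$ we have $d=\nabla h(a)^T(b-a)$, which recovers the original definition. We use two known facts.

\begin{fact}[{\cite[Corollary 1]{BHJMM}}]\label{fact:ub}
If $h$ is nonnegative, differentiable, and $(\lambda,\kappa)$-suitable, then $W(h)\le\lambda/\kappa$.
\end{fact}

\begin{fact}[{\cite{BGM}; see \cite[Section 5.2]{BHJMM}}]\label{fact:power}
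For $1<\alpha<\infty$, the function $|x|^\alpha$ is $(\lambda,\kappa)$-suitable for a pair with $\lambda/\kappa=\zeta(\alpha)$.
\end{fact}

\subsection{The Optimal Lower Bound for Each Order}

Extend \eqref{eq:zeta} by $\zeta(\alpha)=2$ for $\alpha\le1$ and $\zeta(\infty)=\frac{2}{e\ln2}$. Then $\zeta$ is continuous and strictly decreasing on $[1,\infty]$ (Lemma \ref{lem:zeta}).

\begin{definition}[Order]
The \emph{order} $\alpha(h)$ of an admissible function is the infimum of all the numbers
\begin{align*}
\liminf_{t\to\infty}\frac{\ln h(tv)}{\ln t}\quad\text{where }h(tv)\to\infty,
\qquad\text{and}\qquad
\liminf_{t\downarrow0}\frac{\ln h(a+tv)}{\ln t}\quad\text{where }h(a)=0,\ v\in\R^m.
\end{align*}
The last quotient is read as $+\infty$ when $h(a+tv)=0$.
\end{definition}

\begin{theorem}\label{thm:main}
Every admissible $h$ satisfies $W(h)\ge\zeta(\alpha(h))\ge\frac{2}{e\ln2}$.
\end{theorem}

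This contains \cite[Theorem 3]{BHJMM}. It needs no convexity, differentiability, or continuity, and it gives a strictly larger constant whenever the order is finite. For instance, a nonnegative polynomial of degree $d>0$ in any number of variables has $W(h)\ge\zeta(d)$.

The bound is attained at every order in $[1,\infty]$: by $\sqrt{1+x^2}$ at order $1$ (Corollary \ref{cor:values}), by $|x|^\alpha$ at order $\alpha$, and by $e^x$ at order $\infty$. The condition on a ray cannot be weakened to unboundedness, since there is a smooth unbounded $h$ with $W(h)=1$ (Example \ref{ex:unbounded}).

\subsection{The Structure of Penalties with a Small Price of Anarchy}

Write $M_s(X,Y;\theta)=((1-\theta)X^s+\theta Y^s)^{1/s}$ for the weighted power mean, with $M_0(X,Y;\theta)=X^{1-\theta}Y^\theta$ and $1/\infty=0$. The dependence on the order in Theorem \ref{thm:main} comes from an inequality that holds on every segment.

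\begin{theorem}\label{thm:structure}
Let $h$ be admissible and $1<\alpha\le\infty$. If $W(h)\le\zeta(\alpha)$, then for all $x,y\in\R^m$ and $0<\theta<1$,
\begin{align}\label{eq:structure}
h((1-\theta)x+\theta y)\le W(h)\cdot M_{1/\alpha}(h(x),h(y);\theta).
\end{align}
\end{theorem}

With the factor $W(h)$ replaced by $1$, Inequality \eqref{eq:structure} says that $h^{1/\alpha}$ is convex, or that $h$ is log-convex if $\alpha=\infty$. For differentiable $h$ this is sufficient for $W(h)\le\zeta(\alpha)$ (Lemma \ref{lem:sufficient}). Theorem \ref{thm:structure} shows that it is also necessary, up to a factor of at most $\zeta(\alpha)$. In particular, every penalty that attains $\frac{2}{e\ln2}$ satisfies the inequality defining log-convexity up to a factor $1.062$.

\subsection{The Exact Worst-Case Price of Anarchy}

Both theorems rest on a converse to Fact \ref{fact:ub}.

\begin{theorem}\label{thm:exact}
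If $h$ is admissible and $W(h)<\infty$, then $h$ is $(\lambda,\kappa)$-suitable for a pair with $\lambda/\kappa=W(h)$. Hence every differentiable admissible $h:\R^m\to[0,\infty)$ satisfies
\begin{align*}
W(h)=\min\{\lambda/\kappa: h\text{ is }(\lambda,\kappa)\text{-suitable}\},\qquad\min\emptyset=\infty.
\end{align*}
\end{theorem}

The formula was known for convex functions of one variable \cite{BGM,BHJMM}. From those proofs we take the idea of balancing one constraint with $p=1$ against one with $p=2$; see \cite{CPM} for exact smoothness bounds in other games. Balancing only produces a stationary point, which need not be an equilibrium when $h$ is not convex. Our new step is to tie fifteen identical persons together by edges of very small weight and very large dilation. These edges punish every unilateral deviation, but their cost is unchanged when all persons move together to the better profile.

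\subsection{Games without Linear Maps}

For even $h:\R\to[0,\infty)$, the \emph{difference model} consists of the symmetric games with scalar opinions and costs
\begin{align*}
c_i(z)=r_ih(z_i-s_i)+\sum_{j\ne i}w_{ij}h(z_i-z_j).
\end{align*}
Let $W_0(h)\le W(h)$ be the worst-case PoA over these games.

\begin{theorem}\label{thm:diff}
Let $h:\R\to[0,\infty)$ be even, convex, and nonconstant. Then $W_0(h)\ge\frac{3}{2\sqrt2}$, with equality for $h=\cosh$. If $\alpha=\liminf_{t\to\infty}\frac{\ln h(t)}{\ln t}$ is finite, then $W_0(h)\ge\zeta(\alpha)$.
\end{theorem}

Note that $\frac3{2\sqrt2}=1.0606\ldots$ and $\frac2{e\ln2}=1.0614\ldots$. Thus the scalar case of \cite[Theorem 3]{BHJMM} depends on the dilations of $h$ used in its proof, and Theorem \ref{thm:diff} gives the optimal constant without them.

\subsection{Paper Organization}

Section \ref{sec:lb} derives Theorems \ref{thm:main} and \ref{thm:structure} from Theorem \ref{thm:exact}, which is proved independently in Section \ref{sec:exact}. Section \ref{sec:specific} treats specific penalties, and Section \ref{sec:diff} treats the difference model. The appendices contain two elementary lemmas on lower slopes and two examples.

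\section{Lower Bounds on the Worst-Case Price of Anarchy}\label{sec:lb}

This section proves Theorem \ref{thm:structure} and then our main lower bound, which we recall.

\begin{restate}{thm:main}
Every admissible $h$ satisfies $W(h)\ge\zeta(\alpha(h))\ge\frac{2}{e\ln2}$.
\end{restate}

For $s<1$, let $E_s(t)=(1+st)^{1/s}$ on the interval where $1+st>0$, with $E_0(t)=e^t$. Each $E_s$ is a convex increasing bijection onto $(0,\infty)$. We say that $(\lambda,\kappa)$ \emph{fails for $E_s$} if
\begin{align}\label{eq:fail}
\kappa+\frac{t^*}{p}>\lambda E_s(t^*)
\end{align}
for some $p\in\{1,2\}$ and some $t^*$ in the domain of $E_s$. We first show that a pair with a small ratio must fail. We then show that failure bounds every $(\lambda,\kappa)$-suitable function in terms of the power mean $M_s$.

\subsection{Powers and the Exponential Function}

The next computation expresses $\zeta$ as the constant in a reverse inequality between power means. The values $\frac98$ and $\frac2{e\ln2}$ are the classical Kantorovich constant and Specht ratio for the interval $[1,2]$.

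\begin{lemma}\label{lem:zeta}
The function $\zeta$ is continuous and strictly decreasing on $[1,\infty]$. For each $1<\alpha\le\infty$ there are $\theta\in(0,1)$ and $X,Y>0$ with
\begin{align*}
M_{1/\alpha}(X,Y;\theta)=1,\qquad\frac{1+\theta}{(1-\theta)X+2\theta Y}=\zeta(\alpha).
\end{align*}
\end{lemma}
\begin{proof}
Let $F(\theta)=(1+\theta)M_{1/(\alpha-1)}(1,\frac12;\theta)$. For finite $\alpha$ put $\beta=2^{-1/(\alpha-1)}$ and $N=1-\theta+\theta\beta$, so that $F=(1+\theta)N^{\alpha-1}$. For $\alpha=\infty$ we have $F=(1+\theta)2^{-\theta}$. In both cases $F$ is strictly log-concave and $F(0)=F(1)=1$, so it has a unique maximizer in $(0,1)$.

For finite $\alpha$, the equation $F'=0$ gives $1+\theta=\frac{2-\beta}{\alpha(1-\beta)}$ and $N=\frac{(\alpha-1)(2-\beta)}{\alpha}$. Hence
\begin{align*}
\max F=\frac{(\alpha-1)^{\alpha-1}}{\alpha^\alpha}\cdot\frac{(2-\beta)^\alpha}{1-\beta}=\zeta(\alpha),
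\end{align*}
because $2^{\alpha/(\alpha-1)}=2/\beta$ and $\beta^{1-\alpha}=2$. For $\alpha=\infty$ it gives $1+\theta=1/\ln2$ and $\max F=\zeta(\infty)$.

The mean $M_r(1,\frac12;\theta)$ is continuous in $(r,\theta)$. For $0<\theta<1$ it increases strictly with $r$ and tends to $1$ as $r\to\infty$. This proves the first assertion. For the second, let $\theta$ be the maximizer. Take $(X,Y)=(N^{-\alpha},\beta^\alpha N^{-\alpha})$ for finite $\alpha$, and $(X,Y)=(2^\theta,2^{\theta-1})$ for $\alpha=\infty$. In each case $M_{1/\alpha}(X,Y;\theta)=1$ and $(1-\theta)X+2\theta Y=(1+\theta)/F(\theta)$.
\end{proof}

\begin{lemma}\label{lem:fail}
If $1<\alpha\le\infty$ and $\lambda/\kappa<\zeta(\alpha)$, then $(\lambda,\kappa)$ fails for $E_{1/\alpha}$.
\end{lemma}
\begin{proof}
Take $\theta,X,Y$ from Lemma \ref{lem:zeta}, and write $X=E_{1/\alpha}(t_1)$ and $Y=E_{1/\alpha}(t_2)$. Then $(1-\theta)t_1+\theta t_2=0$. If the pair does not fail, then $\kappa+t_1\le\lambda X$ and $\kappa+t_2/2\le\lambda Y$. Adding these with weights $1-\theta$ and $2\theta$ gives $\kappa(1+\theta)\le\lambda((1-\theta)X+2\theta Y)$, that is, $\lambda/\kappa\ge\zeta(\alpha)$.
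\end{proof}

\subsection{A Comparison Principle}

We need the following standard mean value inequality, proved in Appendix \ref{app:proofs}.

\begin{lemma}\label{lem:mv}
Let $f:\R\to\R$ be lower semicontinuous, $t_1<t_2$, and $\sigma<\frac{f(t_2)-f(t_1)}{t_2-t_1}$. Then $f$ has a lower slope $d\ge\sigma$ at some point of $(t_1-1,t_2)$.
\end{lemma}

The next lemma is the main step of this section. We divide $h$ by a power mean along a segment and look near the maximum of the quotient. There, suitability either finds a larger value or shows that the quotient is still large at an endpoint.

\begin{lemma}\label{lem:compare}
Let $h:\R^m\to[0,\infty)$ be lower semicontinuous and $(\lambda,\kappa)$-suitable, with $\gamma=\lambda/\kappa\ge1$. Suppose that $(\lambda,\kappa)$ fails for $E_s$, where $s<1$. Then for all $x,y\in\R^m$, $X>h(x)$, $Y>h(y)$, and $\theta\in[0,1]$,
\begin{align*}
h((1-\theta)x+\theta y)\le\gamma M_s(X,Y;\theta).
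\end{align*}
\end{lemma}
\begin{proof}
By symmetry and continuity in $(X,Y)$, we may assume $X<Y$. Let $f(\tau)=h(x+\tau(y-x))$. If $d$ is a lower slope of $f$ at $a\in\R$, suitability gives
\begin{align}\label{eq:line}
\frac{d(b-a)}p\le\lambda f(b)-\kappa f(a)\qquad(b\in\R,\ p=1,2).
\end{align}
Taking $b=2$ and $p=1$ shows that every lower slope at a point of $(-1,1)$ is at most $\lambda f(2)$. By Lemma \ref{lem:mv}, all difference quotients of $f$ on $[0,1]$ are at most $\lambda f(2)$. The same argument for $f(1-\tau)$ bounds them below. Hence $f$ is Lipschitz on $[0,1]$.

On $[0,1]$ define $P(\tau)=M_s(X,Y;\tau)$, $\ell=P'/P>0$, and $\rho=f/P$. Since $P^s$ is affine (or $\ln P$, if $s=0$),
\begin{align}\label{eq:P}
P(b)=P(a)\,E_s\big(\ell(a)(b-a)\big)\qquad(a,b\in[0,1]).
\end{align}
The function $\rho$ is Lipschitz, and $\rho(0),\rho(1)<1$. Suppose for contradiction that $K=\max\rho>\gamma$. Take $p,t^*$ as in \eqref{eq:fail}; we have $t^*\ne0$ because $\lambda\ge\kappa$. Put
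\begin{align*}
\omega=\frac{\kappa+t^*/p}{\lambda E_s(t^*)}>1,\qquad K'=\max(\gamma,K/\omega)<K.
\end{align*}
On a component of the nonempty open set $\{\rho>K'\}\subset(0,1)$, the function $\rho$ rises from $K'$ and returns to $K'$. By absolute continuity, its derivative takes both signs there. So we can choose a point $a$ of differentiability with $\rho(a)>K'$ and $\rho'(a)t^*>0$.

Let $b\in[0,1]$ be such that $t=\ell(a)(b-a)$ lies between $0$ and $t^*$, inclusive. Then
\begin{align*}
f'(a)(b-a)=f(a)t+P(a)\rho'(a)(b-a)\ge f(a)t.
\end{align*}
With \eqref{eq:line} and \eqref{eq:P}, this gives
\begin{align}\label{eq:rho}
\rho(b)\ge\rho(a)\,\frac{\kappa+t/p}{\lambda E_s(t)}.
\end{align}
If $b^*=a+t^*/\ell(a)$ belongs to $[0,1]$, then $\rho(b^*)\ge\omega\rho(a)>K$, which is impossible. Otherwise an endpoint $b\in\{0,1\}$ lies between $a$ and $b^*$. The concave function $\kappa+t/p-\kappa E_s(t)$ vanishes at $0$ and is positive at $t^*$, so it is nonnegative between them. Then \eqref{eq:rho} gives $\rho(b)\ge\rho(a)/\gamma>1$, which is also impossible.
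\end{proof}

Negative values of $s$ give the following lemma. It was proved for convex differentiable functions, by a different argument, in \cite[Section 3.2]{BHJMM}.

\begin{lemma}\label{lem:exp}
If $h$ is admissible and $(\lambda,\kappa)$-suitable, then $(\lambda,\kappa)$ does not fail for $E_0$.
\end{lemma}
\begin{proof}
Taking $a=b$ with $h(a)>0$ in \eqref{eq:suit} shows that $\lambda\ge\kappa$. If \eqref{eq:fail} holds for $s=0$, then by continuity it holds for some $s<0$. For this $s$ we have $M_s(X,Y;\frac12)\le2^{-1/s}X$ for all $X,Y>0$. Lemma \ref{lem:compare} with $x=0$ and $y=2z$ now gives $h(z)\le\frac\lambda\kappa2^{-1/s}(h(0)+1)$ for every $z$. But $h$ is unbounded.
\end{proof}

\subsection{The Lower Bound for Admissible Functions}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Theorem \ref{thm:exact}, $h$ is $(\lambda,\kappa)$-suitable with $\lambda/\kappa=W(h)$. For $1<\alpha'<\alpha$ we have $W(h)<\zeta(\alpha')$, so the pair fails for $E_{1/\alpha'}$ by Lemma \ref{lem:fail}. Apply Lemma \ref{lem:compare}, let $X\downarrow h(x)$ and $Y\downarrow h(y)$, and then let $\alpha'\uparrow\alpha$.
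\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\gamma=W(h)<\zeta(\alpha(h))$. Theorem \ref{thm:exact} and Lemmas \ref{lem:exp} and \ref{lem:fail} give $\gamma\ge\zeta(\infty)$. Therefore $\alpha(h)<\infty$, and by continuity there is a finite $\alpha>\max(1,\alpha(h))$ with $\gamma\le\zeta(\alpha)$. Put $g=h^{1/\alpha}$ and $C=\gamma^{1/\alpha}$. Theorem \ref{thm:structure} says that
\begin{align*}
g((1-\theta)x+\theta y)\le C\big((1-\theta)g(x)+\theta g(y)\big).
\end{align*}
If $h(tv)\to\infty$, choose $t_0>0$ with $g(t_0v)\ge C(g(0)+1)$. For $t>t_0$, taking $x=0$, $y=tv$, and $\theta=t_0/t$ gives $h(tv)\ge(t/t_0)^\alpha$. If $h(a)=0$, taking $x=a$ and $y=a+v$ gives $h(a+tv)\le\gamma t^\alpha h(a+v)$ for $0<t<1$. So every number in the definition of $\alpha(h)$ is at least $\alpha$, contrary to $\alpha>\alpha(h)$.
\end{proof}

\section{Tightness of the General Upper Bound}\label{sec:exact}

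We now prove Theorem \ref{thm:exact}. Its second assertion follows from the first and Fact \ref{fact:ub}, so the following remains.

\begin{restate}{thm:exact}
If $h$ is admissible and $W(h)<\infty$, then $h$ is $(\lambda,\kappa)$-suitable for a pair with $\lambda/\kappa=W(h)$.
\end{restate}

Write $q\in\partial h(a)$ if $q$ is a \emph{proximal subgradient} of $h$ at $a$. This means that, for some $C$, we have $h(a+\xi)\ge h(a)+q^T\xi-C\norm\xi^2$ for all small $\xi$. Proximal subgradients approximate lower slopes in the following sense. The proof is a standard penalization argument from nonsmooth analysis \cite{CLSW} and appears in Appendix \ref{app:proofs}.

\begin{lemma}\label{lem:approx}
Let $h:\R^m\to[0,\infty)$ be lower semicontinuous, let $a\ne b$, and let $d$ be a lower slope of $t\mapsto h(a+t(b-a))$ at $0$. Then there are $a_n\to a$ and $q_n\in\partial h(a_n)$ with $q_n^T(b-a_n)\to d$.
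\end{lemma}

\subsection{From Stationary Points to Equilibria}

\begin{lemma}\label{lem:game}
Let $h$ be admissible with $\gamma=W(h)<\infty$. Let $q_1\in\partial h(a_1)$ be nonzero, and let $q_2\in\partial h(a_2)$. If $b_1,b_2\in\R^m$ and $r,w>0$ satisfy
\begin{align}\label{eq:balance}
r\,q_1^T(b_1-a_1)+w\,q_2^T(b_2-a_2)=0,
\end{align}
then $r\,h(a_1)+2w\,h(a_2)\le\gamma\big(r\,h(b_1)+2w\,h(b_2)\big)$.
\end{lemma}
\begin{proof}
\emph{Two auxiliary points.} Choose $v$ so that $u(t)=h(tv)$ tends to $\infty$ as $t\to+\infty$. The function $U(t)=u(t)+u(-t)$ is lower semicontinuous and tends to $\infty$ as $|t|\to\infty$, so it has a global minimizer $\tau$.

A nonnegative concave function on $\R$ is constant, so $u$ is not concave. Hence $u$ lies strictly below its chord at some point of some interval $[t_0,t_1]$. For small $c>0$, it also lies strictly below $Q(t)=\text{chord}(t)+c(t-t_0)(t-t_1)$ at that point. So $u-Q$ attains its minimum over $[t_0,t_1]$ at an interior point $\sigma$. With $\nu=Q'(\sigma)$,
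\begin{align}\label{eq:parabola}
u(\sigma+t)\ge u(\sigma)+\nu t+ct^2\qquad\text{for all small }|t|.
\end{align}

\emph{The game.} Fix $\epsilon>0$; the parameters $L,L'>0$ will be chosen later. The persons are the elements of $\Z_{15}$, and each has an opinion $z=(z^{(1)},z^{(2)})\in\R^2$. Since $q_1\ne0$, there is $g\in\R^m$ with
\begin{align}\label{eq:g}
r\,q_1^Tg+w\,q_2^Ta_2+2\epsilon\nu\sigma=0.
\end{align}
Every person has internal cost $r\,h(Rz-s)$, where $Rz=z^{(1)}g+z^{(2)}(b_1-a_1)$ and $s=g-a_1$. There are seven types of edges, each given by a weight and two linear maps:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
type & weight & $Az$ & $Bz$\\\hline
main & $w$ & $z^{(1)}a_2+z^{(2)}(b_2-a_2)$ & $0$\\
local ($k=1,2$) & $\epsilon$ & $Lz^{(k)}v$ & $(\sigma z^{(1)}-Lz^{(k)})v$\\
confining ($k=1,2$, both signs) & $\epsilon$ & $\pm L'z^{(k)}v$ & $\pm(\tau z^{(1)}-L'z^{(k)})v$
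\end{tabular}
\end{center}
In the last row $A$ and $B$ take the same sign. Number the types $j=1,\dots,7$. For every $i\in\Z_{15}$, join $i$ and $i+j$ by an edge that costs $w_jh(A_jz_i+B_jz_{i+j})$ to both endpoints. Each pair of persons receives exactly one edge, so this is a symmetric game with penalty $h$. Each person meets two edges of each type, one through $A_j$ and one through $B_j$.

Let $x$ be the profile in which everyone plays $(1,0)$, and $y$ the one in which everyone plays $(1,1)$. With $H=4u(\sigma)+4U(\tau)$, we have, for all $L$ and $L'$,
\begin{align}\label{eq:SC}
\frac{SC(x)}{15}=r\,h(a_1)+2w\,h(a_2)+\epsilon H,\qquad
\frac{SC(y)}{15}=r\,h(b_1)+2w\,h(b_2)+\epsilon H.
\end{align}
We choose $L$ and then $L'$ so that $x$ is a Nash equilibrium. Suppose that one person deviates from $x$ by $\Delta=(\Delta_1,\Delta_2)$.

\emph{Small deviations.} By the subgradient inequalities and \eqref{eq:balance}, for small $\Delta$ her internal cost and main edges together change by at least
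\begin{align*}
(r\,q_1^Tg+w\,q_2^Ta_2)\Delta_1-C\norm\Delta^2,
\end{align*}
where $C$ does not depend on $L$ or $L'$. Fix $L$ with $\epsilon cL^2\ge C$. By \eqref{eq:parabola}, for small $\Delta$ her local edges change by
\begin{align*}
\epsilon\sum_{k=1}^2\big[u(\sigma+L\Delta_k)+u(\sigma+\sigma\Delta_1-L\Delta_k)-2u(\sigma)\big]
\ge2\epsilon\nu\sigma\Delta_1+\epsilon cL^2\norm\Delta^2.
\end{align*}
The linear terms cancel by \eqref{eq:g}. Thus there is $\delta>0$, independent of $L'$, such that the sum of her internal, main, and local costs does not decrease when $\max_k|\Delta_k|\le\delta$.

\emph{Arbitrary deviations.} That sum is nonnegative, so it can never decrease by more than its value at $x$, which is $V=r\,h(a_1)+2w\,h(a_2)+4\epsilon u(\sigma)$. Her confining edges change by
\begin{align*}
\epsilon\sum_{k=1}^2\Big(\big[U(\tau+L'\Delta_k)-U(\tau)\big]+\big[U(\tau+\tau\Delta_1-L'\Delta_k)-U(\tau)\big]\Big).
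\end{align*}
Every bracket is nonnegative, for every $\Delta$. Choose $L'$ so that $\epsilon(U(\tau+t)-U(\tau))\ge V$ whenever $|t|\ge L'\delta$. Then the confining edges increase by at least $V$ when $\max_k|\Delta_k|>\delta$. So no deviation is profitable.

It follows that $SC(x)\le\gamma\,SC(y)$. Letting $\epsilon\downarrow0$ in \eqref{eq:SC} proves the lemma.
\end{proof}

\subsection{Finding the Suitability Parameters}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\gamma=W(h)$. Call $T=(a,q,b)$ a \emph{triple} if $q\in\partial h(a)$ and $b\in\R^m$, and put
\begin{align*}
D(T)=q^T(b-a),\qquad G(T)=\gamma h(b)-h(a).
\end{align*}

We first find a triple $T_0=(a_0,q_0,0)$ with $D(T_0)<0$ and $G(T_0)<0$. Let $u(t)=h(tv)\to\infty$. Choose $t_1>1$ with $u>\gamma h(0)$ on $[t_1-1,\infty)$, and $t_2>t_1$ with $u(t_2)>u(t_1)$. By Lemma \ref{lem:mv}, $u$ has a lower slope $d>0$ at some $t>t_1-1$. Apply Lemma \ref{lem:approx} with $a=tv$, $b=0$, and the lower slope $-td$. By lower semicontinuity, $(a_n,q_n,0)$ has both properties for large $n$. In particular $q_0\ne0$, so triples with $D>0$ also exist. Define
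\begin{align*}
\mu=\inf\{G(T)/D(T):D(T)>0\}.
\end{align*}

Suppose $D(T_1)>0>D(T_2)$. Lemma \ref{lem:game} with $r=1/D(T_1)$ and $w=-1/D(T_2)$ gives $G(T_1)/D(T_1)\ge2G(T_2)/D(T_2)$. Hence $\mu\ge2G(T_2)/D(T_2)$ whenever $D(T_2)<0$. Taking $T_2=T_0$ shows that $0<\mu<\infty$. We claim that every triple satisfies
\begin{align}\label{eq:mu}
\mu D(T)/p\le G(T)\qquad(p=1,2).
\end{align}
If $D>0$, then $\mu D/2\le\mu D\le G$. If $D<0$, then $\mu D\le\mu D/2\le G$. If $D=0$, apply Lemma \ref{lem:game} to the triples $(a_0,q_0,a_0)$ and $T$ with $w=1$, and let $r\downarrow0$ to get $G\ge0$.

Set $\lambda=\gamma/\mu$ and $\kappa=1/\mu$. For $a\ne b$, Inequality \eqref{eq:suit} follows from \eqref{eq:mu}, Lemma \ref{lem:approx}, and $\liminf h(a_n)\ge h(a)$. For $a=b$ it holds because $d=0$ and $\gamma\ge1$.
\end{proof}

\section{Consequences for Specific Functions}\label{sec:specific}

\subsection{Exact Values}

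Matching upper bounds come from the composition argument of \cite[Section 5.1]{BHJMM}, which we give in the form that we need.

\begin{lemma}\label{lem:sufficient}
Let $h$ be nonnegative and differentiable. If $h^{1/\alpha}$ is convex, where $1\le\alpha<\infty$, then $W(h)\le\zeta(\alpha)$. If $h$ is positive and log-convex, then $h$ is $(\frac2e,\ln2)$-suitable, and so $W(h)\le\zeta(\infty)$.
\end{lemma}
\begin{proof}
By Fact \ref{fact:ub} it suffices to check suitability. Let $d=\nabla h(a)^T(b-a)$. For $\alpha=1$ we have $d\le h(b)-h(a)$, so $h$ is $(1,\frac12)$-suitable.

For $1<\alpha<\infty$, take $(\lambda,\kappa)$ from Fact \ref{fact:power} and let $g=h^{1/\alpha}$. If $h(a)=0$, then $d=0$ and \eqref{eq:suit} holds. Otherwise,
\begin{align*}
d/p\le\alpha g(a)^{\alpha-1}(g(b)-g(a))/p\le\lambda h(b)-\kappa h(a).
\end{align*}

In the log-convex case, $h(b)\ge h(a)e^t$ with $t=d/h(a)$. Both lines $\ln2+t/p$, for $p=1,2$, are tangent to the convex function $\frac2ee^t$, which gives \eqref{eq:suit}.
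\end{proof}

\begin{corollary}\label{cor:values}
Let $h:\R^m\to[0,\infty)$ be differentiable.
\begin{enumerate}
\item If $h(z)=\sum_kc_k\norm z^{\alpha_k}$ is a finite or convergent sum with $c_k>0$ and $\alpha_k\ge\alpha_1>1$, then $W(h)=\zeta(\alpha_1)$.
\item If $h$ is convex, and $h(tv)\to\infty$ and $h(tv)=O(t)$ for some $v$, then $W(h)=2$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, the zero at the origin gives $\alpha(h)\le\alpha_1$. Also, $h^{1/\alpha_1}$ is convex, being the $\ell_{\alpha_1}$ norm of the nonnegative convex functions $c_k^{1/\alpha_1}\norm z^{\alpha_k/\alpha_1}$. In the second case $\alpha(h)\le1$. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:sufficient}.
\end{proof}

Thus $W(\cosh x-1)=\frac98$, as predicted in \cite[Section 5.2]{BHJMM}. The Huber loss, $\ln\cosh x$, and $\ln(1+e^x)$ all have worst-case PoA $2$. The non-convex penalty $\ln(1+x^2)$ has $W=\infty$ by Theorem \ref{thm:exact}, since \eqref{eq:suit} is violated for $a=1$ and large $b$.

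\subsection{Penalties Attaining the Universal Constant}

By Theorem \ref{thm:structure} with $\alpha=\infty$, an admissible $h$ with $W(h)=\frac2{e\ln2}$ has no zero, since one zero would force $h\equiv0$. So no admissible penalty under which agreement is free attains the constant. For differentiable penalties we have an exact criterion.

\begin{corollary}\label{cor:equality}
A differentiable admissible $h$ has $W(h)=\frac2{e\ln2}$ if and only if it is $(\frac2e,\ln2)$-suitable. In particular, $W(\cosh x-c)>\frac2{e\ln2}$ for every $0<c\le1$.
\end{corollary}
\begin{proof}
Sufficiency follows from Fact \ref{fact:ub} and Theorem \ref{thm:main}. For necessity, Theorem \ref{thm:exact} gives a suitable pair with $\lambda=\frac{2\kappa}{e\ln2}$, and Lemma \ref{lem:exp} gives $\kappa+t/p\le\lambda e^t$ for all $t$. Taking $(p,t)=(1,1-\ln2)$ yields $\kappa\ge\ln2$. Taking $(p,t)=(2,1-2\ln2)$ yields $\kappa\le\ln2$.

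For $h=\cosh x-c$ we have $(\ln h)''=(1-c\cosh x)/h^2<0$ for large $x$. Take $a$ large and $b=a+(1-\ln2)h(a)/h'(a)$. Then $h(b)<\frac e2h(a)$, so $\frac2eh(b)-(\ln2)h(a)<h'(a)(b-a)$. Hence $h$ is not $(\frac2e,\ln2)$-suitable.
\end{proof}

\section{The Difference Model}\label{sec:diff}

The three subsections below prove the three assertions of the following theorem.

\begin{restate}{thm:diff}
Let $h:\R\to[0,\infty)$ be even, convex, and nonconstant. Then $W_0(h)\ge\frac{3}{2\sqrt2}$, with equality for $h=\cosh$. If $\alpha=\liminf_{t\to\infty}\frac{\ln h(t)}{\ln t}$ is finite, then $W_0(h)\ge\zeta(\alpha)$.
\end{restate}

\subsection{The Universal Lower Bound}

We use a path on three persons, as in \cite{BKO,BGM}. Both edges have weight $1$. The middle person has no internal cost, and the outer persons have $r_i=1$ and internal opinions $-2a$ and $2a$. By evenness and convexity, $h(z-z')+h(z-z'')$ is minimized at the midpoint of $z'$ and $z''$. So $(-a,0,a)$ is an equilibrium, with social cost $6h(a)$. We may assume $W_0(h)<\infty$. Comparing with the profile $(-a+\delta,0,a-\delta)$ gives
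\begin{align}\label{eq:three}
3h(a)\le W_0(h)\big(h(a+\delta)+2h(a-\delta)\big)\qquad(a,\delta\in\R).
\end{align}

Fix an integer $n\ge1$ and choose $T>0$ with $h(T/2)>2^{n+1}h(0)$. Let $a$ maximize $h(t)(T-t)^n$ on $[0,T]$. Then $h(a)\ge2^{-n}h(T/2)>2h(0)$, and $0<a<T$. Maximality and convexity bound the right derivative of $h$ at $a$:
\begin{align*}
\frac{n\,h(a)}{T-a}\ge h'_+(a)\ge\frac{h(a)-h(0)}a\ge\frac{h(a)}{2a}.
\end{align*}
So $a\ge\frac{T-a}{2n}$. Put $\eta=\frac{\ln2}{2n}$ and $\delta=\eta(T-a)$. Then $a\pm\delta\in[0,T]$, and maximality gives $h(a\pm\delta)\le(1\mp\eta)^{-n}h(a)$. By \eqref{eq:three},
\begin{align*}
W_0(h)\ge\frac3{(1-\eta)^{-n}+2(1+\eta)^{-n}}\longrightarrow\frac3{2\sqrt2}\qquad(n\to\infty).
\end{align*}

\subsection{The Upper Bound for the Hyperbolic Cosine}

Local smoothness multiplies the equilibrium condition of person $i$ by $y_i-x_i$. To go below $\frac2{e\ln2}$, we multiply it by a nonlinear function of $y_i-x_i$. Let $\gamma=\frac3{2\sqrt2}$.

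\begin{lemma}\label{lem:phi}
There is a function $\varphi:\R\to\R$ such that for all $d,d'\in\R$,
\begin{align*}
1-\gamma e^{-d}\le\varphi(d)\le\gamma e^d-1,\qquad\varphi(d)-\varphi(d')\le2(\gamma e^{d-d'}-1).
\end{align*}
\end{lemma}
\begin{proof}
Define $\varphi(d)$ as the infimum of
\begin{align*}
(\gamma e^{d_0}-1)+2\sum_{i=1}^N(\gamma e^{d_i-d_{i-1}}-1)
\end{align*}
over all $N\ge0$ and all real sequences $d_0,\dots,d_N$ with $d_N=d$. The two upper bounds follow by taking $N=0$ and by appending a term to a sequence. For the lower bound, which also shows that $\varphi$ is finite, the AM--GM inequality gives
\begin{align*}
e^{d_0}+\sum_{i=1}^N2e^{d_i-d_{i-1}}+e^{-d_N}\ge(N+2)\,2^{N/(N+2)}.
\end{align*}
It remains to check that $\gamma(N+2)2^{N/(N+2)}\ge2N+2$. This says that $\gamma\ge(1+\theta)2^{-\theta}$ for $\theta=\frac N{N+2}\in\{0,\frac13,\frac12,\frac35,\dots\}$. The right side increases up to $\theta=\frac1{\ln2}-1\in(\frac13,\frac12)$ and then decreases. Its value at $\frac12$ is $\gamma$. Its value at $\frac13$ is smaller, since the sixth powers of the two values are $\frac{1024}{729}<\frac{729}{512}$.
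\end{proof}

Writing $\cosh$ as an average of two exponentials, Lemma \ref{lem:phi} gives, for all $a,d,d'$,
\begin{align*}
\gamma\cosh(a+d)-\cosh a&\ge\varphi(d)\sinh a,\\
2\big(\gamma\cosh(a+d-d')-\cosh a\big)&\ge(\varphi(d)-\varphi(d'))\sinh a.
\end{align*}
Let $x$ be an equilibrium of a difference game with penalty $\cosh$, let $y$ be any profile, and put $d_i=y_i-x_i$. Then
\begin{align*}
\gamma SC(y)-SC(x)
&\ge\sum_ir_i\varphi(d_i)\sinh(x_i-s_i)+\sum_{i<j}w_{ij}(\varphi(d_i)-\varphi(d_j))\sinh(x_i-x_j)\\
&=\sum_i\varphi(d_i)\frac{\partial c_i}{\partial z_i}(x)=0.
\end{align*}
Hence $W_0(\cosh)\le\frac3{2\sqrt2}$.

\subsection{Penalties of Finite Order}

Here a long path takes the place of a dilation. We choose its scales using the classical theorem on P\'olya peaks.

\begin{fact}[\cite{Ed,DS}]\label{fact:peaks}
Let $h$ be positive, continuous, nondecreasing, and unbounded on a half-line $[t_0,\infty)$, with $\alpha=\liminf_{t\to\infty}\ln h(t)/\ln t<\infty$. There is a sequence $a_n\to\infty$ such that $h(ta_n)\le(1+o(1))t^\alpha h(a_n)$, uniformly for $t$ in compact subsets of $(0,\infty)$.
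\end{fact}

Our $h$ satisfies these hypotheses, and $\alpha\ge1$ by convexity. For fixed $t>0$,
\begin{align*}
1+(t-1)\frac{a_nh'_+(a_n)}{h(a_n)}\le\frac{h(ta_n)}{h(a_n)}\le(1+o(1))t^\alpha.
\end{align*}
Letting $n\to\infty$, and then $t\to1$ from each side, shows that $h(a_n)/h'_+(a_n)\sim a_n/\alpha$.

Fix $\theta\in(0,1)$ and $\xi,\eta>0$ with $(1-\theta)\xi+\theta\eta=1$. Take two terms $a,A$ of the sequence, with $a\to\infty$ and $A/a\to\infty$. Put $N=\lceil\frac{2\theta A}{(1-\theta)a}\rceil$ and $\Lambda=2A+Na$, so that $Na/\Lambda\to\theta$. Consider the path on persons $0,\dots,N$ with all edge weights $1/h'_+(a)$. Only its endpoints have internal costs, with $r_0=r_N=1/h'_+(A)$, $s_0=0$, and $s_N=\Lambda$.

At the profile $x_i=A+ia$, each person's cost is a sum of two convex terms that have subgradients $1$ and $-1$. So $x$ is an equilibrium, and
\begin{align*}
SC(x)=\frac{2h(A)}{h'_+(A)}+\frac{2Nh(a)}{h'_+(a)}=(1+\theta+o(1))\frac\Lambda\alpha.
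\end{align*}
Let $y$ be the profile centered at $\Lambda/2$ with consecutive gaps $\eta a$. Its endpoints lie at distance $(\xi+o(1))A$ from their internal opinions. By Fact \ref{fact:peaks}, $SC(y)\le((1-\theta)\xi^\alpha+2\theta\eta^\alpha+o(1))\Lambda/\alpha$. Therefore
\begin{align*}
W_0(h)\ge\frac{1+\theta}{(1-\theta)\xi^\alpha+2\theta\eta^\alpha}.
\end{align*}
For $\alpha>1$, take $\theta$, $\xi=X^{1/\alpha}$, and $\eta=Y^{1/\alpha}$ from Lemma \ref{lem:zeta} to obtain $\zeta(\alpha)$. For $\alpha=1$ the bound is $\frac{1+\theta}{1+\theta\eta}$, which tends to $2$ as $\eta\downarrow0$ and $\theta\uparrow1$. This completes the proof of Theorem \ref{thm:diff}.

\appendix

\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:mv}]
Let $\psi(t)=\sigma t-K\max(t_1-t,0)^2$, and minimize $f-\psi$ over $[t_1-1,t_2]$. Its value at $t_2$ exceeds its value at $t_1$. For large $K>0$, so does its value at $t_1-1$. The minimum is therefore attained at an interior point $t$, where $\psi'(t)\ge\sigma$ is a lower slope of $f$.
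\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Let $f(t)=h(a+t(b-a))$, and use coordinates $z=a+t(b-a)+\xi$ with $\xi\perp b-a$. Fix $\eta\in(0,1)$. Choose $\delta\in(0,\eta)$ with $f(t)\ge f(0)+dt-\eta|t|$ for $|t|\le\delta$, and put $K=2\eta/\delta$. Let
\begin{align*}
Q_n(z)=dt-Kt^2-n\norm\xi^2,
\end{align*}
and let $z_n$, with coordinates $(t_n,\xi_n)$, minimize $h-Q_n$ over $|t|\le\delta$, $\norm\xi\le1$. The minimum is at most $f(0)$ and $h\ge0$, so $\xi_n\to0$. Pass to a subsequence on which $t_n\to\bar t$. Lower semicontinuity gives
\begin{align*}
f(\bar t)-d\bar t+K\bar t^{\,2}+\limsup n\norm{\xi_n}^2\le f(0),
\end{align*}
and hence $K\bar t^{\,2}+\limsup n\norm{\xi_n}^2\le\eta|\bar t|$. It follows that $|\bar t|\le\delta/2$ and $\limsup n\norm{\xi_n}^2\le\eta$.

For large $n$, the point $z_n$ is thus an interior minimizer. As $Q_n$ is a quadratic polynomial, $q_n=\nabla Q_n(z_n)$ belongs to $\partial h(z_n)$. Moreover,
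\begin{align*}
q_n^T(b-z_n)=(d-2Kt_n)(1-t_n)+2n\norm{\xi_n}^2.
\end{align*}
Since $2K|\bar t|\le2\eta$, we obtain $\limsup|q_n^T(b-z_n)-d|\le(|d|+6)\eta$ and $\limsup\norm{z_n-a}\le\eta\norm{b-a}$. As $\eta$ was arbitrary, the lemma follows.
\end{proof}

\section{Two Examples with Non-convex Penalties}\label{app:examples}

The first example shows that Theorem \ref{thm:main} is false for functions that are only assumed to be unbounded.

\begin{example}\label{ex:unbounded}
Let $\psi\ge0$ be smooth and supported in $[-1,1]$, with $\psi(0)=1$. Then $h(x)=e^{-x^2}+\sum_{n\ge1}n\psi(x-3^n)$ is smooth, positive, and unbounded, and $W(h)=1$.
\end{example}
\begin{proof}
Suppose that a term of positive weight has an argument that depends on $z_i$. Starting from any profile, move $z_i$ along a line on which this argument varies. Every argument in $c_i$ is an affine function of the parameter $t$. The set of $t>0$ for which some nonconstant argument lies in $\bigcup_n[3^n-1,3^n+1]$ has density zero. As $t\to\infty$ outside this set, all terms with a nonconstant argument tend to $0$, while the other terms are unchanged. So person $i$ can always improve, and there is no equilibrium. Thus every game that has an equilibrium has constant social cost.
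\end{proof}

The second example shows that non-convex penalties come arbitrarily close to $\frac2{e\ln2}$. It also shows that the factor $W(h)$ in Theorem \ref{thm:structure} cannot be replaced by $1$ for any finite $\alpha$, because convexity of $h^{1/\alpha}$ would imply convexity of $h$.

\begin{example}
For $0<\epsilon<\frac12$, the function $h_\epsilon(x)=\cosh x+\epsilon^3\sin(x/\epsilon^2)$ is admissible and not convex, and $W(h_\epsilon)\to\frac2{e\ln2}$ as $\epsilon\downarrow0$.
\end{example}
\begin{proof}
The second derivative is negative at $x=\pi\epsilon^2/2$. The function $\cosh$ is log-convex, so it is $(\frac2e,\ln2)$-suitable by Lemma \ref{lem:sufficient}. We have $|h_\epsilon'-\sinh|\le\epsilon$, $|b-a|\le\cosh a+\cosh b$, and $(1-\epsilon)\cosh\le h_\epsilon\le(1+\epsilon)\cosh$. Hence $h_\epsilon$ is admissible and $\big(\frac{2/e+\epsilon}{1-\epsilon},\frac{\ln2-\epsilon}{1+\epsilon}\big)$-suitable. Fact \ref{fact:ub} and Theorem \ref{thm:main} give the limit.
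\end{proof}

\end{document}
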